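\documentclass[12pt,oneside,a4paper,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\textit{\roman*})}}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbf Z}
\newcommand\Q{\mathbf Q}
\newcommand\A{\mathcal A}
\newcommand\G{\mathcal G}
\newcommand\OO{\mathcal O}
\newcommand\RR{\mathcal R}
\newcommand\TT{\mathcal T}
\newcommand\LL{\mathcal L}
\newcommand\ac{\mathrm{ac}}
\newcommand\uac{\underline{\mathrm{ac}}}
\newcommand\oac{\overline{\mathrm{ac}}}
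\newcommand\Sep{\mathrm{Sep}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\osc{\mathrm{osc}}
\newcommand\diam{\operatorname{diam}}
\newcommand\eps{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Tameness, nullness, and amorphic complexity of primitive substitution systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"oger and Krawczyk proved that an infinite subshift generated by a primitive substitution of constant length is tame if and only if it is null, if and only if its amorphic complexity is one. We prove this for every primitive substitution, with no assumption on lengths, eigenvalues or spectrum. In the same generality we show that amorphic complexity exists and compute it in closed form. It follows that an infinite primitive substitution system can be tame only if its dominant eigenvalue is an integer or a quadratic unit. The equivalences fail for linearly recurrent subshifts.
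\end{abstract}

\maketitle

\section{Introduction}

Tameness and nullness are two ways of saying that a dynamical system contains little independence. A system is \emph{tame}, a notion going back to K\"ohler \cite{Ko}, if it has no infinite independence sets. It is \emph{null}, that is, of zero topological sequence entropy in the sense of Goodman \cite{Go}, if it has no arbitrarily large finite ones; see \cite{KL} and Section~\ref{sec:tame}. Null systems are tame, and the converse fails already for Toeplitz subshifts \cite[Sec.~11]{KL}. \emph{Amorphic complexity} \cite{FGJ} measures low complexity in a different way: for a subshift $X$, it is the box dimension $\ac(X)$ of $X$ in the Besicovitch pseudometric.

For primitive substitutions of constant length these notions are well understood. Fuhrmann, Kellendonk and Yassawi \cite{FKY} characterised tameness through the singular fibres over the maximal equicontinuous factor (MEF). Gr\"oger and Krawczyk \cite{GK}, extending \cite{FG}, found a formula for amorphic complexity and showed that tameness and nullness both amount to $\ac\in\{0,1\}$. They raised the problem of extending this equivalence beyond constant length. Our first result solves it. We write $X_\varphi$ for the subshift generated by a substitution $\varphi$.

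\begin{introtheorem}\label{thm:A}
For every primitive substitution $\varphi$, the following are equivalent:
\begin{enumerate}
\item $\ac(X_\varphi)\in\{0,1\}$, the value $0$ occurring exactly when $X_\varphi$ is finite,
\item $X_\varphi$ is null,
\item $X_\varphi$ is tame,
\item the union of the nonsingleton fibres of $X_\varphi$ over its MEF consists of finitely many orbits.
\end{enumerate}
\end{introtheorem}

The theorem does not extend to the two most natural larger classes. There are linearly recurrent subshifts which are tame but not null, others which have amorphic complexity one but are not tame, and nonprimitive substitution systems which have amorphic complexity zero but are not tame (Section~\ref{sec:examples}).

The conditions of Theorem~\ref{thm:A} can be checked by a finite computation. In Section~\ref{sec:disc} we define the \emph{discrepancy rate} $\lambda_s$ of a primitive substitution. It is an effectively computable algebraic integer, and generalises the rate introduced in \cite{GK}.

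\begin{introtheorem}\label{thm:B}
Let $\varphi$ be a primitive substitution with dominant eigenvalue $\lambda$ and with $X_\varphi$ infinite. Then $1\leq\lambda_s\leq\lambda$, the amorphic complexity of $X_\varphi$ exists, and
\[
\ac(X_\varphi)=\frac{\log\lambda}{\log\lambda-\log\lambda_s}\in[1,\infty].
\]
\end{introtheorem}

Beyond constant length, the closest earlier result is due to Baake, G\"ahler and Gohlke \cite{BGG}. For self-similar tiling flows with pure point spectrum they give upper and lower bounds, which agree when all discrepancies grow at the same rate. We need no such condition. Moreover, the shift on $X_\varphi$ can behave quite differently from the associated self-similar flow \cite{CS}, and much of our work concerns this possibility.

\begin{introcorollary}\label{cor:C}
In the setting of Theorem~\ref{thm:B}, suppose that $\ac(X_\varphi)<\infty$. Then $\lambda$ is a Pisot number. If it has degree $q\geq2$ and $\theta$ is the largest modulus of its other conjugates, then
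\[
\ac(X_\varphi)\geq\frac{\log\lambda}{-\log\theta}\geq q-1.
\]
If $X_\varphi$ is tame, then $\lambda$ is an integer or a quadratic unit.
\end{introcorollary}

In particular, the Tribonacci shift is not tame. That it is not null was proved in \cite{KZ}, and its nontameness is reported in \cite{GK} as a private communication of Sudbery and Yassawi.

The proofs rest on two tools. The first shows that in a linearly recurrent subshift an \emph{arbitrary} shift changes, up to a constant, at least as many letters as a return time of comparable size (Lemma~\ref{lem:compare}). The second turns an unbounded difference between word length and self-similar length into a relative displacement of tiles at every scale (Lemma~\ref{lem:shear}).

Section~\ref{sec:setup} fixes notation and recalls known results. Section~\ref{sec:tools} develops the two tools and defines the discrepancy rate. Theorem~\ref{thm:B} is proved in Section~\ref{sec:ac} and Theorem~\ref{thm:A} in Section~\ref{sec:tamenull}.

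\section{The setup}\label{sec:setup}

\subsection{Notation}
The letters $c$ and $C$ denote positive constants which depend only on the subshift or substitution and may change from line to line. We write $u\asymp v$ if $cv\leq u\leq Cv$. Intervals consist of integers, $x_I$ is the word that a sequence $x$ reads on an interval $I$, and $T$ is the left shift. A word is \emph{legal} if it appears in the subshift under discussion, and $\pi$ is the factor map onto the MEF.

\subsection{Tameness and nullness}\label{sec:tame}
Let $T$ be a homeomorphism of a compact metric space $X$. A set $F\subset\Z$ is an \emph{independence set} for a pair $(U_0,U_1)$ of subsets of $X$ if $\bigcap_{i\in F'}T^{-i}U_{\sigma(i)}\neq\emptyset$ for all finite $F'\subset F$ and all $\sigma\in\{0,1\}^{F'}$. A pair of points is an \emph{IN pair} (resp.\ \emph{IT pair}) if each of its product neighbourhoods has arbitrarily large finite (resp.\ infinite) independence sets. The system is \emph{null} (resp.\ \emph{tame}) if all such pairs lie on the diagonal. We use the following known facts.

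\begin{proposition}\label{prop:known}\mbox{}
\begin{enumerate}
\item A system is tame if and only if every sequence of integers has a subsequence $(t_n)$ along which $T^{t_n}$ converges pointwise \cite{GM,KL}.
\item The IN pairs form a closed invariant set, and the two entries of an IN pair have the same image in the MEF. If closed sets $U_0,U_1$ have arbitrarily large finite independence sets, then $U_0\times U_1$ contains an IN pair \cite[Prop.~5.4]{KL}.
\item A minimal tame system is an almost one-to-one extension of its MEF \cite{Hu,KL}.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:countable}
If $X$ has a factor map $p$ onto a rotation of a compact group such that the union of the nonsingleton fibres is countable, then $X$ is tame.
\end{lemma}
\begin{proof}
Given a sequence $(t_n)$, pass to a subsequence along which the iterates of the rotation converge to the rotation by some $\xi$. Then $T^{t_n}x$ converges whenever the fibre over $p(x)+\xi$ is a singleton. Only countably many $x$ remain, and a diagonal argument deals with these.
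\end{proof}

\subsection{Amorphic complexity}
For points $x,y$ of a subshift $X$, let $\Delta(x,y)=\{i\in\Z\mid x_i\neq y_i\}$, and let $D(x,y)$ be the upper density of this set. Let $\Sep(\nu)$ be the supremum of the sizes of subsets of $X$ whose points are at mutual $D$-distance at least $\nu$. The lower and upper limits of $\log\Sep(\nu)/(-\log\nu)$ as $\nu\to0$ are denoted by $\uac(X)$ and $\oac(X)$, and by $\ac(X)$ if they agree. They are conjugacy invariants. If $X$ is minimal and $\uac(X)<\infty$, then $X$ is mean equicontinuous, and consequently
\begin{equation}\label{eq:meq}
\pi(x)=\pi(y)\iff D(x,y)=0.
\end{equation}
For these facts see \cite[Secs.~4 and 6]{FG}.

If $X$ has a unique invariant measure $\mu$, we put
\[
\rho(g)=\mu\{x\mid x_0\neq x_g\},\qquad g\in\Z.
\]
This function is even and subadditive, and $\rho(g)=D(x,T^gx)$ for every $x$. Considering the points $x,Tx,\dots,T^Nx$, we see that for $\beta\geq0$
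\begin{equation}\label{eq:lower}
\inf_{g\geq1}g^{\beta}\rho(g)>0\quad\Longrightarrow\quad\uac(X)\geq1/\beta.
\end{equation}

\subsection{Linear recurrence}
A subshift is \emph{linearly recurrent} if for some $K\geq2$ and all $n$, every legal word of length $Kn$ contains every legal word of length $n$. Such a subshift is minimal and uniquely ergodic. If it is infinite, then after enlarging $K$ any two occurrences of a word of length $n$ start at least $n/K$ apart. We always take $K$ with both properties. Primitive substitution systems are linearly recurrent. See \cite[Thm.~24 and Prop.~25]{DHS} and \cite{Du}.

The set of \emph{return times} of words of length $L$ is
\[
\RR_L=\{h\geq1\mid x_{[0,L)}=x_{[h,h+L)}\text{ for some }x\in X\}.
\]
Its elements are at least $L/K$.

\subsection{Substitutions, tiles and overlaps}\label{sec:subst}
Let $\varphi$ be a substitution on $\A$. Its incidence matrix $M$ has as $(a,b)$ entry the number of occurrences of $a$ in $\varphi(b)$, and $\varphi$ is \emph{primitive} if some power of $M$ is positive. The subshift $X_\varphi$ consists of the sequences all of whose words appear in some $\varphi^n(a)$. We call $\varphi$ \emph{proper} if all the words $\varphi(a)$ have the same first letter and all have the same last letter.

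If $\varphi$ is primitive with dominant eigenvalue $\lambda$ and $X_\varphi$ is infinite, one can effectively construct a proper primitive substitution which generates a conjugate subshift and whose dominant eigenvalue is a power of $\lambda$; see \cite{DHS} and \cite[Sec.~3]{DP}. \emph{Unless stated otherwise, $\varphi$ is therefore proper and primitive, and $X=X_\varphi$ is infinite.}

Put $h_m(a)=|\varphi^m(a)|$, so that $h_m=(1,\dots,1)M^m$ as a row vector. Functions on $\A$ are extended additively to words and to $\Z^\A$. Decompose $(1,\dots,1)$ along the generalised eigenspaces of $M$. Its component for $\lambda$ is a positive left eigenvector $\ell$. Let $\theta<\lambda$ be the largest modulus of another eigenvalue with a nonzero component, and let $\theta=0$ if there is none. Then
\begin{equation}\label{eq:theta}
h_m=\lambda^m\ell+\eta_m,\qquad \|\eta_m\|\asymp m^d\theta^m
\end{equation}
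for some integer $d\geq0$ and all large $m$. We shall treat the cases $\theta<1$, $\theta=1$ and $\theta>1$ separately.

By recognisability \cite{Mo,DHS}, each $x\in X$ can be written uniquely as $T^j\varphi^m(y)$ with $y\in X$ and $0\leq j<h_m(y_0)$. The sets $T^j\varphi^m[a]$ with $0\leq j<h_m(a)$, where $[a]=\{y\in X\mid y_0=a\}$, are the \emph{$m$-floors}. They form a clopen partition of $X$ which gets finer as $m$ grows. Correspondingly, $x$ cuts $\Z$ into intervals, its \emph{$m$-tiles}, and reads $\varphi^m(a)$ on a tile with \emph{label} $a$. The left endpoints of the tiles are the \emph{$m$-vertices} of $x$.

For $m\geq1$ put $L_m=\min_ah_{m-1}(a)\asymp\lambda^m$. Since $\varphi$ is proper,
\begin{equation}\label{eq:proper}
\text{the word }x_{[v-L_m,v+L_m)}\text{ is the same for all $x\in X$ and all $m$-vertices $v$ of $x$.}
\end{equation}
Thus $h_m(a)\in\RR_{L_m}$, and the diameters of the $m$-floors tend to zero. By Host's theorem \cite{Ho}, for a proper substitution $e^{2\pi i\alpha}$ is a continuous eigenvalue if and only if
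\begin{equation}\label{eq:host}
\alpha h_m(a)\to0\pmod 1\quad\text{for all }a\in\A.
\end{equation}

An \emph{$m$-overlap} of $(x,y)\in X^2$ is a nonempty intersection of an $m$-tile of $x$ with an $m$-tile of $y$. Its \emph{type} is $(a,b,s)$ if the tiles have labels $a$ and $b$ and start at $p$ and $p+s$ for some $p$. Note that $|s|\leq C\lambda^m$. The type of the $m$-overlap containing $0$ is a locally constant function of $(x,y)$.

\section{Return times, discrepancy substitutions and drift}\label{sec:tools}

\subsection{Comparing shifts}
In this subsection $X$ is any infinite linearly recurrent subshift. The first lemma is a standard consequence of linear recurrence; mismatch estimates of this kind are used in \cite{HS} to study rigidity.

\begin{lemma}\label{lem:window}
Let $g\neq0$, let $x\in X$ and let $I$ be an interval. Then $\rho(g)\geq c/|g|$ and
\[
|I\cap\Delta(x,T^gx)|\leq C(|I|+|g|)\rho(g).
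\]
If $|I|\geq2K|g|$, then also $|I\cap\Delta(x,T^gx)|\geq c|I|\rho(g)$.
\end{lemma}
\begin{proof}
Let $n=|g|+1$, and let $N$ be the number of legal words of length $n$ whose first and last letters differ. As $X$ is infinite, $N\geq1$. The set $\Delta(x,T^gx)$ is a translate of the set of positions where these words start. Each of them starts at least $\lfloor|I|/(Kn)\rfloor$ and at most $K|I|/n+1$ times in an interval of length $|I|$. Hence $\rho(g)\asymp N/n$, and all three claims follow.
\end{proof}

For a finite set $F\subset\Z$ we put
\[
\kappa_F(g)=\max_{x\in X}|F\cap\Delta(x,T^gx)|.
\]
This function is again even and subadditive, and it does not change when $F$ is translated.

\begin{lemma}\label{lem:compare}
Let $g\neq0$ and $h\in\RR_L$, where $L\geq2K|g|$. Then
\[
\rho(h)\leq C\frac h{|g|}\rho(g),\qquad\text{and}\qquad
\kappa_F(h)\leq2\frac h{|g|}\kappa_F(g)\quad\text{if }\diam F<|g|.
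\]
\end{lemma}
\begin{proof}
We may assume $g>0$. Write $h=kg+\delta$ with $0\leq\delta<g$. By subadditivity it suffices to show that $\rho(\delta)\leq Ck\rho(g)$ and $\kappa_F(\delta)\leq k\kappa_F(g)$, and we may assume $\delta\neq0$. Choose $x$ with $x_i=x_{i+h}$ for $0\leq i<L$. If $x_i\neq x_{i+\delta}$ for such an $i$, then $x_{i+\delta}\neq x_{i+\delta+kg}$. Hence
\begin{equation}\label{eq:cover}
[0,L)\cap\Delta(x,T^\delta x)\subset\bigcup_{0\leq j<k}\Delta(T^{\delta+jg}x,\,T^gT^{\delta+jg}x).
\end{equation}
Counting both sides within $[0,L)$ by Lemma~\ref{lem:window} gives the bound on $\rho(\delta)$. The maximum defining $\kappa_F(\delta)$ is witnessed by a legal word of length $2g$, and this word appears in $x_{[0,L)}$. So some translate of $F$ meets the left side of \eqref{eq:cover} in $\kappa_F(\delta)$ points. It meets the right side in at most $k\kappa_F(g)$ points.
\end{proof}

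\subsection{The discrepancy substitution}\label{sec:disc}
Assume that $\theta<1$. The construction below is a version of Solomyak's overlap algorithm \cite{So} and of the discrepancy inflation of \cite{BGG}.

The decomposition of $(1,\dots,1)$ into generalised eigenvectors is Galois equivariant, and every nonzero algebraic integer has a conjugate of modulus at least one. So the nonzero eigenvalues with a nonzero component are exactly the conjugates of $\lambda$, and they are simple. Hence $\lambda$ is a Pisot number, $\ell\in\Q(\lambda)^\A$, and $h_m(w)=\Tr(\lambda^m\ell(w))$ for $m\geq|\A|$, with the trace taken from $\Q(\lambda)$ to $\Q$.

Let $\Gamma=\ell(\Z^\A)$, so that $\lambda\Gamma\subset\Gamma$. For $t\in\Gamma$ and $m\geq|\A|$ put
\[
t_m=\Tr(\lambda^mt)\in\Z,\qquad\text{so that}\qquad \ell(w)_m=h_m(w).
\]
Let $|t|_*$ be the largest modulus of the images of $t$ under the nonidentity embeddings of $\Q(\lambda)$, or zero if $\lambda\in\Z$. Put $\Gamma(r)=\{t\in\Gamma\mid|t|_*\leq r\}$. Since $\Gamma$ is discrete in the Minkowski embedding, $\Gamma(r)$ has finitely many points in each bounded set. Also $t_m-\lambda^mt\to0$ uniformly on $\Gamma(r)$. Applying these two facts to $\Gamma(2r)$ shows that the additive map $t\mapsto t_m$ is strictly increasing on $\Gamma(r)$ for all large $m$.

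Let $B$ be the maximum of $|\ell(p)|_*$ over all prefixes $p$ of the words $\varphi(a)$, and let $R=2B/(1-\theta)$. A prefix of $\varphi^n(a)$ has the form $\varphi^{n-1}(p_{n-1})\cdots\varphi(p_1)p_0$ with such prefixes $p_j$. Therefore $\ell(v)\in\Gamma(R)$ for every legal word $v$. We fix $m_0\geq|\A|$ such that
\begin{equation}\label{eq:mono}
t\mapsto t_m\text{ is strictly increasing on }\Gamma(14R)\text{ for all }m\geq m_0.
\end{equation}

Consider the finite set
\[
\OO=\{(a,b,t)\in\A\times\A\times\Gamma(2R)\mid-\ell(b)<t<\ell(a)\}.
\]
The elements $(a,a,0)$ are called \emph{coincidences}, and $\OO_s$ is the set of the other elements. Let $(a,b,t)\in\OO$, and let $pa'$ and $qb'$ be prefixes of $\varphi(a)$ and $\varphi(b)$ ending in letters $a'$ and $b'$. Put $t'=\lambda t+\ell(q)-\ell(p)$. Then $|t'|_*\leq2\theta R+2B\leq2R$. If $-\ell(b')<t'<\ell(a')$, we call $(a',b',t')\in\OO$ a \emph{child} of $(a,b,t)$. Children are counted with multiplicity. The children of a coincidence are coincidences.

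\begin{definition}\label{def:rate}
If $\theta<1$, the \emph{discrepancy substitution} $\varphi_s\colon\OO_s\to\OO_s^*$ sends each element to the list of its children in $\OO_s$, and the \emph{discrepancy rate} $\lambda_s$ is the spectral radius of its incidence matrix. If $\theta\geq1$, we put $\lambda_s=\lambda$. For a primitive substitution which is not proper, we pass as in Section~\ref{sec:subst} to a proper one with dominant eigenvalue $\lambda^p$ and take the $p$th root of its discrepancy rate.
\end{definition}

Theorem~\ref{thm:B} will show that the choice of the proper substitution does not matter. For constant length we have $\theta=0$ and $\OO=\A\times\A\times\{0\}$, and $\varphi_s$ is the substitution of \cite{GK} written with ordered pairs.

For $m\geq m_0$, we say that an $m$-overlap \emph{realises} $(a,b,t)\in\OO$ if its type is $(a,b,t_m)$.

\begin{lemma}\label{lem:realise}
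Let $\theta<1$ and $m\geq m_0$.
\begin{enumerate}
\item If $x,y\in X$ have a common $m$-vertex, then each of their $m$-overlaps realises a unique element of $\OO$.
\item An $(m+1)$-overlap realising $o$ splits into $m$-overlaps realising exactly the children of~$o$.
\item For each $o\in\OO$ there is $w_o\in\Z^\A$, independent of $m$, such that $o$ is realised by an $m$-overlap of some pair $(x,T^{h_m(w_o)}x)$.
\item Each $m_0$-overlap of $(x,y)$ realising an element of $\OO_s$ lies within distance $C$ of $\Delta(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Measured from the common vertex, all $m$-vertices of $x$ and $y$ have the form $\pm h_m(v)$ with $v$ legal. So each overlap has type $(a,b,t_m)$ for some $t\in\Gamma(2R)$. By \eqref{eq:mono}, this $t$ is unique, and $-h_m(b)<t_m<h_m(a)$ is equivalent to $-\ell(b)<t<\ell(a)$.

(ii) This follows from the same equivalence and from $t'_m=t_{m+1}+h_m(q)-h_m(p)$.

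(iii) Let $o=(a,b,\ell(w))$. Choose $z\in X$ and $k\geq0$ with $z_0=a$ and $z_k=b$, and let $v\in\Z^\A$ count the letters of $z_{[0,k)}$. Take $x=\varphi^m(z)$ and $w_o=v-w$.

(iv) If $i$ lies in such an overlap, then $T^ix$ and $T^iy$ lie in different $m_0$-floors, and these floors are clopen.
\end{proof}

\subsection{Eigenvalues of modulus one}
The next argument is in the spirit of the algebraic description of eigenvalues in \cite{FMN}.

\begin{lemma}\label{lem:neutral}
If $\theta=1$, then the MEF of $X$ is finite. Consequently $\ac(X)=\infty$ and $X$ is not tame.
\end{lemma}
\begin{proof}
The minimal polynomial of the vector $(1,\dots,1)$ under $M$ has a root $\zeta$ of modulus one. Write it as $PP'$, where $P$ is the minimal polynomial of $\zeta$. A suitable coordinate of $h_nP'(M)$ is an integer sequence $(a_n)$, not identically zero, which satisfies the linear recurrence given by $P$. Since $\zeta^{-1}=\bar\zeta$, the roots of $P$ are closed under inversion. So $P(0)=\pm1$, and more than half of the roots have modulus at least one.

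Let $\alpha$ satisfy \eqref{eq:host}. Then $\alpha a_n-b_n\to0$ for some integers $b_n$, which must satisfy the same recurrence for large $n$. As $P(0)=\pm1$, we can change finitely many of these integers so that the recurrence holds for all $n$. Write $a_n=\sum_\sigma\sigma(a\zeta^n)$ and $b_n=\sum_\sigma\sigma(b\zeta^n)$, where $a,b\in\Q(\zeta)$, $a\neq0$, and $\sigma$ runs over the embeddings of $\Q(\zeta)$. The convergence forces $\sigma(b/a)=\alpha$ whenever $|\sigma(\zeta)|\geq1$. An irrational element of $\Q(\zeta)$ takes a given value under at most half of the embeddings, so $b/a=\alpha\in\Q$. Thus $\alpha a_n=b_n\in\Z$ for all $n$, which leaves finitely many $\alpha$ modulo one.

Hence the MEF is finite. Now \eqref{eq:meq} would give $\rho(g)=0$ for some $g\neq0$, contrary to Lemma~\ref{lem:window}, so $\uac(X)=\infty$. By Proposition~\ref{prop:known}(iii), $X$ is not tame.
\end{proof}

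\subsection{Drift and shear}
Assume that $\theta>1$. For a word $v$ put $f(v)=\ell(v)-|v|$, and let $\omega(N)$ be the maximum of $|f(v)|$ over legal words of length at most $N$. Every legal word is a concatenation of words $\varphi^j(a)$, with boundedly many for each $j$. Since $f(\varphi^j(a))=-\eta_j(a)$, \eqref{eq:theta} gives the familiar discrepancy estimate (compare \cite{Ad})
\[
\omega(N)\asymp N^\gamma(\log2N)^d,\qquad\gamma=\log\theta/\log\lambda>0.
\]
In particular,
\begin{equation}\label{eq:omega}
\omega(N/B)\leq CB^{-\gamma}\omega(N)\qquad\text{for }1\leq B\leq N.
\end{equation}

Let $\osc(g)$ be the difference between the largest and the smallest value of $f$ on legal words of length $g\geq1$. We have $\int f(x_0)\,d\mu=0$, because $\eta_j(a)/h_j(a)\to0$. So $|f|\leq\osc(g)$ on words of length $g$, and $\omega(Bg)\leq B\,\osc(g)+\omega(g)$. By \eqref{eq:omega} we can fix $B$ with $\omega(Bg)\geq2\omega(g)$ for all $g$, and we obtain
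\begin{equation}\label{eq:osc}
\osc(g)\geq c\,\omega(g)\to\infty.
\end{equation}

The \emph{drift} of a pair $(x,y)$ on an interval $I$ is $\ell(y_I)-\ell(x_I)$. The drift of $(x,T^gx)$ on $[i,j)$ equals $f(x_{[j,j+g)})-f(x_{[i,i+g)})$. By linear recurrence, for $g\neq0$ and any $x\in X$,
\begin{equation}\label{eq:drift}
\begin{gathered}
\text{each interval of length at least $K|g|$ contains a subinterval}\\
\text{on which $(x,T^gx)$ has drift $\pm\osc(|g|)$.}
\end{gathered}
\end{equation}

Put $\eps=1/(4K)$. The \emph{cell} of a type $(a,b,s)$ of $m$-overlaps is $(a,b,\lfloor s/(\eps L_m)\rfloor)$. The number of cells is bounded by some $n_0$ independent of $m$. The next lemma shows that two nearby types together reproduce a small shift.

\begin{lemma}\label{lem:switch}
Suppose that $(x,y)$ and $(x',y')$ have $m$-overlaps of types $(a,b,s)$ and $(a,b,s+\delta)$, where $0<|\delta|\leq\eps L_m$ and the tiles of $x$ and $x'$ involved both start at $0$. Then there is an interval $I\subset[-L_m,h_m(a)+L_m)$ of length $L_m$ on which $x'=x$ and $y'=T^{-\delta}y$. In particular,
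\[
I\cap\Delta(y,T^{-\delta}y)\subset\Delta(x,y)\cup\Delta(x',y').
\]
\end{lemma}
\begin{proof}
By \eqref{eq:proper}, the label of an $m$-tile determines the sequence on the tile and on the $L_m$ positions on either side. So any interval of length $L_m$ centred at a point of the first overlap will do.
\end{proof}

\begin{lemma}\label{lem:shear}
There are $c_1\in(0,\eps)$, $C_1$ and $m_1$ with the following property for all $m\geq m_1$. Call a set of types of $m$-overlaps \emph{sheared} if it contains types $(a,b,s)$ and $(a,b,s')$ with
\[
c_1L_m\leq|s-s'|\leq\eps L_m.
\]
If the types of the $m$-overlaps of $(x,y)$ meeting an interval $I$ form a set which is not sheared, then the drift of $(x,y)$ on $I$ is at most $C_1\lambda^m$ in modulus.
\end{lemma}
\begin{proof}
Since $\lambda^{-m}h_m\to\ell$, we can choose $c_1$ and $m_1$ so that for $m\geq m_1$ and $w\in\Z^\A$ with $\|w\|_1\leq2n_0$,
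\begin{equation}\label{eq:gap}
|h_m(w)|\leq n_0c_1L_m\quad\Longrightarrow\quad\ell(w)=0.
\end{equation}
Go through the overlaps meeting $I$ from left to right. On leaving an overlap of type $(a,b,s)$, the third coordinate changes by $h_m(e)$, where $e$ is $-e_a$, $e_b$ or $e_b-e_a$ according to which of the two tiles end there. Here $(e_a)$ is the standard basis of $\Z^\A$. If $w$ is the sum of these steps $e$, then the drift on $I$ differs from $\lambda^m\ell(w)$ by at most $C\lambda^m$.

The steps form a walk on the set of cells. Decompose it into simple cycles and one simple path, each with at most $n_0$ steps. As the set of types is not sheared, the third coordinates of two visited types in the same cell differ by less than $c_1L_m$. So the sum $w'$ of the steps of any of the cycles satisfies $|h_m(w')|\leq n_0c_1L_m$, and $\ell(w')=0$ by \eqref{eq:gap}. Only the simple path contributes to $\ell(w)$, and hence $|\ell(w)|\leq C$.
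\end{proof}

\section{Amorphic complexity of primitive substitution shifts}\label{sec:ac}

We first compute amorphic complexity when $\theta<1$, and then show that it is infinite when $\theta>1$. Put $\rho_n=\max_a\rho(h_n(a))$.

\begin{proposition}\label{prop:pisot}
Let $\theta<1$. For some $d\geq0$ and all $n\geq m_0$,
\begin{equation}\label{eq:rhon}
c(\lambda_s/\lambda)^n\leq\rho_n\leq Cn^d(\lambda_s/\lambda)^n.
\end{equation}
Moreover, $1\leq\lambda_s\leq\lambda$ and $\ac(X)=\log\lambda/(\log\lambda-\log\lambda_s)$.
\end{proposition}
\begin{proof}
Suppose that $x$ and $y$ have a common $n$-vertex. By Lemma~\ref{lem:realise}(i) and (ii), each $n$-overlap either realises a coincidence, and then misses $\Delta(x,y)$, or realises some $o\in\OO_s$, and then contains at most $C|\varphi_s^{n-m_0}(o)|$ points of $\Delta(x,y)$. Hence
\[
D(x,y)\leq C\lambda^{-n}\max_o|\varphi_s^{n-m_0}(o)|.
\]
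This applies to $x\in\varphi^n[a]$ and $y=T^{h_n(a)}x$. As $\rho_n\geq c\lambda^{-n}$ by Lemma~\ref{lem:window}, we get $\lambda_s\geq1$. The right side is then at most $Cn^d(\lambda_s/\lambda)^n$ for a suitable $d$, which proves the upper bound in \eqref{eq:rhon}. It also shows that each of the at most $C\lambda^n$ floors of level $n$ has $D$-diameter at most $Cn^d(\lambda_s/\lambda)^n$.

For the lower bound, choose $o\in\OO_s$ with $|\varphi_s^{n-m_0}(o)|\geq\lambda_s^{n-m_0}$, and put $g=h_n(w_o)$. By Lemma~\ref{lem:realise}(ii)--(iv), some set $\Delta(x,T^gx)$ has at least $c\lambda_s^n$ points in an interval of length $C\lambda^n$. Since $|g|\leq C\lambda^n$, Lemma~\ref{lem:window} gives $\rho(g)\geq c(\lambda_s/\lambda)^n$. Subadditivity gives $\rho(g)\leq\|w_o\|_1\rho_n$. This proves \eqref{eq:rhon}, and $\lambda_s\leq\lambda$ follows.

Let $\beta=1-\log\lambda_s/\log\lambda$. The covering by floors gives $\oac(X)\leq1/\beta$. Given $g\geq1$, take the least $n\geq m_0$ with $L_n\geq2Kg$. Then $\lambda^n\asymp g$, and Lemma~\ref{lem:compare} yields $\rho(g)\geq c\rho_n\geq cg^{-\beta}$. By \eqref{eq:lower}, $\uac(X)\geq1/\beta$.
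\end{proof}

\begin{proposition}\label{prop:infinite}
If $\theta>1$, then $\ac(X)=\infty$.
\end{proposition}
\begin{proof}
Let $r(N)=\min\{\rho(\delta)\mid1\leq\delta\leq N\}$. We claim that there is $c_0\in(0,1)$ such that, for every large $B$,
\begin{equation}\label{eq:rec}
\rho(g)\geq c_0\,r(g/B)\qquad\text{for all }g\geq g_0(B).
\end{equation}
The point is that $c_0$ does not depend on $B$. By induction, \eqref{eq:rec} gives $r(g_0B^j)\geq c_0^jr(g_0)$. So $\uac(X)\geq\log B/\log(1/c_0)$ by \eqref{eq:lower}, and we may let $B\to\infty$.

In the proof of the claim, all constants are independent of $B$ and $g$. Let $m$ be maximal with $L_m\leq g/B$, so that $L_m\asymp g/B$. For a type $o=(a,b,s)$ of $m$-overlaps, let $H(o)$ be the minimum of
\[
|\Delta(x,y)\cap[-L_m,h_m(a)+L_m)|
\]
over all pairs $(x,y)$ having an overlap of type $o$ in which the tile of $x$ starts at $0$. By Lemmas~\ref{lem:switch} and~\ref{lem:window}, there is $c_2>0$ such that $H(o)+H(o')\geq2c_2L_mr(g/B)$ for distinct types $o,o'$ in one cell. Call a type $o$ \emph{light} if $H(o)<c_2L_mr(g/B)$. There are at most $n_0$ light types.

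Fix $x\in X$ and put $\Phi(i)=f(x_{[i,i+g)})$. Suppose that $i$ lies in an $m$-overlap of $(x,T^gx)$ of type $(a,b,s)$, with the tile of $x$ starting at $p$. Then $p+g+s$ is an $m$-vertex of $x$. So $x_{[p,p+g+s)}=\varphi^m(v)$ for a word $v$ with $|v|\leq CB$ and $h_m(v)=g+s$. There are finitely many words of length at most $CB$, and $\lambda^{-m}h_m\to\ell$. So if $g$ is large in terms of $B$, two such words with the same value of $h_m$ have the same value of $\ell$. Therefore
\[
f(\varphi^m(v))=\lambda^m\ell(v)-g-s
\]
depends only on the type of the overlap. By \eqref{eq:omega}, it differs from $\Phi(i)$ by at most $2\omega(C\lambda^m)\leq CB^{-\gamma}\omega(g)$. Thus on the light overlaps $\Phi$ stays within $CB^{-\gamma}\omega(g)$ of a set $W$ of at most $n_0$ numbers.

On the other hand, the largest and smallest values of $\Phi$ differ by at least $c\,\omega(g)$, by \eqref{eq:osc}, and $|\Phi(i)-\Phi(j)|\leq2\omega(|i-j|)$. In particular, $\Phi$ moves by bounded steps. So for large $g$ there is $i_0$ such that $\Phi(i_0)$ is at distance at least $2c_3\omega(g)$ from $W$, for some constant $c_3>0$. By \eqref{eq:omega}, there is $c_4>0$ such that $\Phi(i)$ is at distance at least $c_3\omega(g)$ from $W$ whenever $|i-i_0|\leq c_4g$. If $B$ is large, none of these $i$ lies in a light overlap. The same holds around every occurrence of $x_{[i_0,i_0+g)}$, and these occurrences have gaps at most $Kg$.

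Hence the $m$-tiles of $x$ containing an overlap which is not light cover a set of lower density at least $c$. Each of them, enlarged by $L_m$ on both sides, contains at least $c_2L_mr(g/B)$ points of $\Delta(x,T^gx)$. The tiles have length $\asymp L_m$, and each integer lies in at most three enlarged tiles. This proves \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The formula does not change when $\lambda$ and $\lambda_s$ are raised to the same power, so we may assume that $\varphi$ is proper. The three cases are covered by Proposition~\ref{prop:pisot}, Lemma~\ref{lem:neutral} and Proposition~\ref{prop:infinite}.
\end{proof}

\section{Tameness and nullness of primitive substitution systems}\label{sec:tamenull}

We show that $X$ is not tame if $\lambda_s>1$, and that it is null if $\lambda_s=1$.

\subsection{A criterion for nontameness}
The repeated doubling in the next lemma is modelled on the construction of independence sets in \cite{FKY}. Working with a measure allows us to separate only a fixed proportion of the points at each step, which is all that Lemma~\ref{lem:compare} provides.

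\begin{lemma}\label{lem:criterion}
Let $X$ be an infinite linearly recurrent subshift. Suppose that there are $c_0>0$ and a nonempty family $\G$ of nonempty finite subsets of $\Z$ such that every $F\in\G$ satisfies:
\begin{enumerate}[label={\normalfont(G\arabic*)}]
\item for every $L$ there is $g\in\RR_L$ with $F\cup(F+g)\in\G$,
\item $\kappa_F(g)\geq c_0|F|$ for all sufficiently large $g$.
\end{enumerate}
Then $X$ is not tame.
\end{lemma}
\begin{proof}
We construct sets $F_n\in\G$, points $z^{(n)}\in X$ and integers $t_1,t_2,\dots$, starting from arbitrary $F_0$ and $z^{(0)}$. Given $F_n$, $z^{(n)}$ and $t_1,\dots,t_n$, let $I$ be an interval containing all the sets $t_j+F_n$. Apply (G1) to $F_n$ with $L\geq K|I|$ so large that the resulting $g$ exceeds $\diam F_n$ and satisfies (G2). Put $F_{n+1}=F_n\sqcup(F_n+g)$.

Every legal word of length $L$ contains $z^{(n)}_I$. As $g\in\RR_L$, there is a point $z=z^{(n+1)}$ such that both $z$ and $T^gz$ agree with $z^{(n)}$ on $I$. By (G2) and minimality, there is an integer $t=t_{n+1}$ such that $z_{t+i}\neq z_{t+i+g}$ for at least $c_0|F_n|$ elements $i\in F_n$.

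Let $\nu_n$ be the average of the point masses at $T^iz^{(n)}$, $i\in F_n$. The law of $(x_{t_1},\dots,x_{t_n})$ is the same under $\nu_{n+1}$ as under $\nu_n$. For each of the elements $i$ just mentioned, $T^iz$ and $T^{i+g}z$ agree at $t_1,\dots,t_n$ and differ at $t_{n+1}$. Hence $\nu_{n+1}\{x_{t_j}\neq x_{t_{n+1}}\}\geq c_0/2$ for all $j\leq n$. A weak limit point $\nu$ of $(\nu_n)$ therefore satisfies
\[
\nu\{x\mid x_{t_j}\neq x_{t_k}\}\geq c_0/2\qquad\text{for all }j\neq k.
\]
By dominated convergence, no subsequence of $(T^{t_n})$ converges pointwise.
\end{proof}

\begin{proposition}\label{prop:wild1}
If $\theta<1$ and $\lambda_s>1$, then $X$ is not tame.
\end{proposition}
\begin{proof}
As $\lambda_s>1$, there are $o=(a,b,t)\in\OO_s$ and $p\geq1$ such that $o$ appears at least twice in $\varphi_s^p(o)$. We only consider levels $m\geq m_0$ with $m\equiv m_0\pmod p$. Let $E_m$ be the set of disagreements inside an $m$-overlap realising $o$. It is determined up to translation. For large $m$ it is nonempty by Lemma~\ref{lem:realise}(iv), because the number of $m_0$-overlaps inside it which realise $o$ tends to infinity. Let $\G$ consist of all translates of nonempty subsets of the sets $E_m$.

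The set $E_{m+p}$ contains two translates of $E_m$. Their distance is that of two distinct $m$-tiles with label $a$, so it lies in $\RR_{h_m(a)}$. Thus each $F\in\G$ has a translate in $E_m$ for all large $m$, and (G1) holds.

Given $F\in\G$ and a large $g$, take the least level $m$ with $L_m\geq2Kg$, so that $\lambda^m\asymp g$. Then $\kappa_F(h_m(w_o))=|F|$ by Lemma~\ref{lem:realise}(iii). Subadditivity and Lemma~\ref{lem:compare} give
\[
|F|\leq\|w_o\|_1\max_{a'\in\A}\kappa_F(h_m(a'))\leq C\kappa_F(g),
\]
which is (G2).
\end{proof}

When $\theta>1$, there is no finite set of overlaps in which to look for cycles. We find the recurrence needed for (G1) in a minimal set with unbounded drift.

\begin{proposition}\label{prop:wild2}
If $\theta>1$, then $X$ is not tame.
\end{proposition}
\begin{proof}
Let $S=T\times T$. For a closed $S$-invariant set $Y\subset X^2$, let $\Sigma_m(Y)$ be the set of types of $m$-overlaps of pairs in $Y$. We say that $Y$ has \emph{unbounded drift} if the drifts of its pairs, on all intervals, form an unbounded set.

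\emph{Step 1. $Y$ has unbounded drift if and only if $\Sigma_m(Y)$ is sheared for every $m\geq m_1$.}
Necessity is Lemma~\ref{lem:shear}. Conversely, if $\Sigma_m(Y)$ is sheared, then Lemma~\ref{lem:switch} applies to two pairs $(x,y),(x',y')\in Y$ with $|\delta|\geq c_1L_m$. On subintervals of $I$, the drift of $(y,T^{-\delta}y)$ is the difference of the drifts of these two pairs. By \eqref{eq:drift}, one of them has a drift of modulus at least $\osc(|\delta|)/2$. This tends to infinity with $m$.

For each $m$ there are finitely many types, and each is described by a clopen set of pairs. So Step 1 and compactness show that unbounded drift passes to intersections of decreasing chains. Fix $a\in\A$. By \eqref{eq:osc} and \eqref{eq:drift}, it follows that
\[
Y_0=\bigcap_{N\geq1}\overline{\{(x,T^{h_n(a)}x)\mid x\in X,\ n\geq N\}}
\]
has unbounded drift. By Zorn's lemma, $Y_0$ contains a set $Y$ which is minimal among the closed invariant sets with unbounded drift. Let $\G$ be the family of nonempty finite subsets of the sets $\Delta(x,y)$ with $(x,y)\in Y$. It is nonempty, since diagonal pairs have no drift.

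\emph{Step 2. $\G$ satisfies} (G1).
Suppose that $O\subset Y$ is nonempty and relatively open, and that the sets $S^iO$ are pairwise disjoint. Then $Y'=Y\setminus\bigcup_iS^iO$ is a proper closed invariant subset of $Y$, so $\Sigma_m(Y')$ is not sheared for some $m\geq m_1$. The pairs in $Y$ whose $m$-overlap at $0$ has a type outside $\Sigma_m(Y')$ form a compact set disjoint from $Y'$. It is covered by finitely many, say $k$, of the sets $S^iO$, and so each orbit visits it at most $k$ times. Thus, for any pair in $Y$, any interval splits into at most $k$ points and at most $k+1$ intervals to which Lemma~\ref{lem:shear} applies. This bounds the drift on $Y$, a contradiction.

Now let $F\subset\Delta(x,y)$ be finite, with $(x,y)\in Y$. Let $O$ be the set of pairs in $Y$ which agree with $(x,y)$ on $F\cup[0,L)$. We have just seen that there are $g\geq1$ and $(x',y')\in O\cap S^{-g}O$. Then $g\in\RR_L$ and $F\cup(F+g)\subset\Delta(x',y')$.

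\emph{Step 3. $\G$ satisfies} (G2).
Let $F\in\G$. Since $Y\subset Y_0$, we have $\kappa_F(h_n(a))=|F|$ for infinitely many $n$. Fix such an $n\geq m_1$ with $c_1L_n>\diam F$. Let $g$ be so large that $\osc(g)>C_1\lambda^n$. By \eqref{eq:drift} and Lemma~\ref{lem:shear}, Lemma~\ref{lem:switch} applies at level $n$ to two pairs $(x,y)=(x,T^gx)$ and $(x',y')=(x',T^gx')$, with $c_1L_n\leq|\delta|\leq\eps L_n$.

The maximum defining $\kappa_F(-\delta)$ is witnessed by a word of length $2|\delta|$, and this word appears in $y_I$. Hence $\kappa_F(\delta)\leq2\kappa_F(g)$. Lemma~\ref{lem:compare}, applied to $\delta$ and $h_n(a)\in\RR_{L_n}$, gives
\[
|F|=\kappa_F(h_n(a))\leq\frac{2h_n(a)}{c_1L_n}\,\kappa_F(\delta)\leq C\kappa_F(g),
\]
with $C$ independent of $F$. Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\subsection{Nullness}
Throughout this subsection $\lambda_s=1$, and hence $\theta<1$.

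\begin{lemma}\label{lem:orbits}
The set $\{(x,y)\mid x\neq y,\ \pi(x)=\pi(y)\}$ consists of finitely many orbits of $T\times T$.
\end{lemma}
\begin{proof}
Each orbit in this set contains a pair with $x_0\neq y_0$. Since $\ac(X)=1$, \eqref{eq:meq} gives $D(x,y)=0$. So $x$ and $y$ agree on arbitrarily long intervals, and have a common $m$-vertex for every $m$. For $m\geq m_0$, the $m$-overlap containing $0$ realises some $o_m\in\OO_s$ and singles out an occurrence of $o_m$ in $\varphi_s(o_{m+1})$. These occurrences form an infinite path in the multigraph given by the incidence matrix of $\varphi_s$.

As $\lambda_s=1$, each strongly connected component of this graph which contains an edge is a single cycle. So the infinite paths have only finitely many tails. Suppose that the paths of two pairs agree from level $m$ on. Shift one pair so that the two $m$-overlaps occupy the same interval. For each $n\geq m$, the $n$-tiles containing this interval then have the same positions and labels in both pairs. By \eqref{eq:proper}, the pairs are equal.
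\end{proof}

The division into near and far rows at the end of the next proof adapts the proof of \cite[Lem.~5.1]{GK}. Sets of vertices take the place of arithmetic progressions, and an isolated IN pair takes the place of the induction over the kernel.

\begin{proposition}\label{prop:null}
If $\lambda_s=1$, then $X$ is null.
\end{proposition}
\begin{proof}
Suppose not. The IN pairs $(x,y)$ with $x_0\neq y_0$ then form a nonempty compact set, which is countable by Proposition~\ref{prop:known}(ii) and Lemma~\ref{lem:orbits}. Let $(x,y)$ be an isolated point of this set. Choose $m\geq m_0$ such that the $m$-floors $P\ni x$ and $Q\ni y$, which are disjoint, have $(x,y)$ as the only IN pair in $P\times Q$. For $n\geq m$, let $P_n\subset P$ be the $n$-floor containing $x$.

Let $u\in X$ be the fixed point of $\varphi$, and write $\widehat U=\{i\in\Z\mid T^iu\in U\}$ for $U\subset X$. By minimality, independence for clopen sets can be tested on the orbit of $u$. Assign to $i\in\Z$ the number $\ell(u_{[0,i)})$ if $i\geq0$, and $-\ell(u_{[i,0)})$ if $i<0$. Let $\Lambda_a\subset\Gamma(R)$ be the set of the numbers assigned to the positions of $a$ in $u$. Since $u=\varphi^n(u)$, the $n$-tiles of $u$ with label $a$ start at the points of $(\Lambda_a)_n=\{t_n\mid t\in\Lambda_a\}$. Let $V_n=\bigcup_a(\Lambda_a)_n$ be the set of $n$-vertices of $u$, and note that $0\in V_n$.

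\emph{Step 1. A bound which is uniform in the level.}
Consider the finite set
\[
\TT=\{t\in\Gamma(6R)\mid|t|<\max_a\ell(a)\}.
\]
For $\LL\subset\A\times\TT$ put $U_n(\LL)=\bigcup_{(a,t)\in\LL}T^{t_n}\varphi^n[a]$. Then $\widehat{U_n(\LL)}$ is the image under $t\mapsto t_n$ of the set $\bigcup_{(a,t)\in\LL}(\Lambda_a+t)\subset\Gamma(7R)$, which does not depend on $n$.

A pair of clopen sets $(U_0,U_1)$ has an independence set of size $k$ exactly when there is an array of integers $e_{\sigma,i}\in\widehat U_{\sigma(i)}$, indexed by $\sigma\in\{0,1\}^k$ and $1\leq i\leq k$, which has distinct entries in each row and satisfies
\[
e_{\sigma,i}+e_{\sigma',i'}=e_{\sigma,i'}+e_{\sigma',i}
\]
for all indices. By \eqref{eq:mono}, these conditions are preserved in both directions by $t\mapsto t_n$ on $\Gamma(7R)$. So the supremum of the sizes of independence sets for $(U_n(\LL_0),U_n(\LL_1))$ is the same for all $n\geq m_0$. Call $(\LL_0,\LL_1)$ a \emph{signature} if this supremum is finite. Let $q$ be the number of signatures, and let $k_0\geq2$ be an integer exceeding all their suprema.

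\emph{Step 2. Let $n\geq m$, and let $E\subset(\widehat P\setminus\widehat P_n)\cup\widehat Q$ be a nonempty subset of a translate of $V_n-V_n$. Then there are $j\in\Z$ and a signature $(\LL_0,\LL_1)$ such that $U_n(\LL_0)$ and $U_n(\LL_1)$ are disjoint and}
\[
(E\cap\widehat P)-j\subset\widehat{U_n(\LL_0)},\qquad(E\cap\widehat Q)-j\subset\widehat{U_n(\LL_1)}.
\]
For $e\in E$, let $T^{j(e)}\varphi^n[a(e)]$ be the $n$-floor containing $T^eu$, so that $e-j(e)\in V_n$. Fix $e_0\in E$ and put $j=j(e_0)$. Then $j(e)-j$ is a signed sum of six elements of $V_n$ and has modulus less than $\max_ah_n(a)$. By \eqref{eq:mono}, it equals $t(e)_n$ for some $t(e)\in\TT$. Let $\LL_0$ and $\LL_1$ be the sets of pairs $(a(e),t(e))$ with $e$ in $E\cap\widehat P$ and in $E\cap\widehat Q$, respectively. The two inclusions hold by construction. Moreover,
\[
T^jU_n(\LL_0)\times T^jU_n(\LL_1)\subset(P\setminus P_n)\times Q,
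\]
and the right side contains no IN pair. By Proposition~\ref{prop:known}(ii), $(\LL_0,\LL_1)$ is a signature.

\emph{Step 3. Let $k=qk_0$. For every sufficiently large finite $F\subset\Z$, there are $n\geq m$ and sets $F_1,F_2\subset F$ of size $k$ such that $F_1$ lies in a translate of $V_n$ and $F_2$ is disjoint from $F_1+V_n-V_n$.}

Let $N(n)$ be the largest number of points of $F$ in a translate of $V_n$. The set $V_n$ is covered by the sets $V_{n+1}+h_n(p)$, with $p$ a prefix of some $\varphi(a)$. So $N(n)\leq CN(n+1)$. We have $N(m)\geq k$ if $F$ is large enough, and $N(n)=1$ for large $n$. The last $n$ with $N(n)\geq k$ thus satisfies $N(n)\leq Ck$. Choose $F_1$ of size $k$ in a translate of this $V_n$.

By \eqref{eq:mono}, the distance from a point of $V_n+V_n-V_n$ to the start of its $n$-tile in $u$ has the form $t_n$ with $t\in\TT$. So $F_1+V_n-V_n$ is covered by $|\TT|$ translates of $V_n$, and contains at most $C|\TT|k$ points of $F$. If $F$ is large enough, this leaves room for $F_2$.

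\emph{Step 4. A missing pattern.}
Apply Step 3 to a large independence set $F$ for $(P,Q)$. Call $\xi\in\Z$ a \emph{row} if $\xi+(F_1\cup F_2)\subset\widehat P\cup\widehat Q$. Each row defines a pattern of $P$'s and $Q$'s on $F_1\sqcup F_2$, and by independence every pattern occurs. Call a row \emph{near} if $\xi+F_1$ meets $\widehat P_n$, and \emph{far} otherwise.

For a far row $\xi$, Step 2 applies to $E=\xi+F_1$ and assigns a signature to $\xi$. Split $F_1$ into $q$ blocks of size $k_0$, one for each signature. The far rows with a given signature miss some pattern on the corresponding block, since otherwise the block would be an independence set of size $k_0$ for that signature. Putting these patterns together gives a pattern on $F_1$ which no far row has.

Let $\Xi$ be the set of near rows. It is nonempty by the previous paragraph. It is contained in $\widehat P_n-F_1$, and hence in a translate of $V_n-V_n$. For $i\in F_2$ the set $\Xi+i$ misses $\widehat P_n$, since otherwise $i\in F_1+V_n-V_n$. So Step 2 applies to $E=\Xi+i$, and assigns to $i$ an integer $j_i$ and a signature. Some $k_0$ elements $i\in F_2$ share a signature $(\LL_0,\LL_1)$. If the near rows had all patterns on these elements, the numbers $i-j_i$ would be distinct, as $U_n(\LL_0)$ and $U_n(\LL_1)$ are disjoint, and would form an independence set for this pair. This contradicts the choice of $k_0$. So there is a pattern on $F_2$ which no near row has.

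Together, the two patterns form a pattern on $F_1\sqcup F_2$ which no row has. This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $X_\varphi$ is finite, then $\ac(X_\varphi)=0$ and all four conditions hold. Otherwise we may assume that $\varphi$ is proper. By Theorem~\ref{thm:B}, $\ac(X_\varphi)\geq1$, and (i) is equivalent to $\lambda_s=1$. Thus (i) implies (ii) by Proposition~\ref{prop:null}, and implies (iv) by Lemma~\ref{lem:orbits}. Condition (ii) implies (iii) by definition, and (iv) implies (iii) by Lemma~\ref{lem:countable}. Finally, if $\lambda_s>1$, then $X_\varphi$ is not tame, by Proposition~\ref{prop:wild1}, Lemma~\ref{lem:neutral} or Proposition~\ref{prop:wild2}, according to the value of $\theta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The other conjugates of $\lambda$ have modulus less than $\lambda$, so $\Q(\lambda^p)=\Q(\lambda)$ for all $p\geq1$. Hence the assertions are unaffected by taking powers, and we may assume that $\varphi$ is proper. As $\ac(X)<\infty$, we are in the situation of Section~\ref{sec:disc}. So $\lambda$ is a Pisot number, and for $q\geq2$ the number $\theta$ in \eqref{eq:theta} is the one in the statement.

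Let $q\geq2$, and write $\|s\|_\Z$ for the distance from $s$ to $\Z$. The vector $\lambda h_n-h_{n+1}=\lambda\eta_n-\eta_{n+1}$ has norm $\asymp\theta^n$. Hence $\max_a\|\lambda h_n(a)\|_\Z\asymp\theta^n$ for large $n$, and $e^{2\pi i\lambda}$ is an eigenvalue by \eqref{eq:host}.

If $\rho(g_k)\to0$, then $\psi\circ T^{g_k}\to\psi$ in $L^2(\mu)$ for cylinder functions $\psi$, and so for all $\psi$. In particular $\|\lambda g_k\|_\Z\to0$. Thus $\rho(g)\geq c$ whenever $\|\lambda g\|_\Z\geq1/4$. For arbitrary $g\neq0$, this applies to $kg$ with $k=\lceil1/(4\|\lambda g\|_\Z)\rceil$, and subadditivity gives $\rho(g)\geq c\|\lambda g\|_\Z$. So $\rho_n\geq c\theta^n$, and \eqref{eq:rhon} gives $\lambda_s\geq\lambda\theta$. This is the first inequality.

The norm $N(\lambda)$ satisfies $1\leq|N(\lambda)|\leq\lambda\theta^{q-1}$, which gives the second inequality. If $X$ is tame, then $\ac(X)=1$ by Theorem~\ref{thm:A}. For $q\geq2$ this forces $q=2$ and $|N(\lambda)|=\lambda\theta=1$.
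\end{proof}

\subsection{Beyond primitive substitutions}\label{sec:examples}
In the first two examples, $(\sigma_n)_{n\geq1}$ is a sequence drawn from two proper substitutions with positive incidence matrices, and the legal words of $X$ are those appearing in the words $W_n(a)=\sigma_1\cdots\sigma_n(a)$. Such a subshift is linearly recurrent \cite{Du}.

\begin{example}[Amorphic complexity one without tameness]
On $\{0,1\}$, let $\sigma_n(a)=0aa1$ if $n$ is a square and $\sigma_n(a)=0a1$ otherwise. The words $W_n(0)$ and $W_n(1)$ have a common length $p_n\geq3^n$, and differ on a set $E_n$ of size $2^{\lfloor\sqrt n\rfloor}$. Both $W_n(0)W_n(0)$ and $W_n(0)W_n(1)$ are legal, so $X$ is infinite and $p_n\in\RR_{p_n}$. The subshift is covered by $p_n$ sets of $D$-diameter at most $|E_n|/p_n$. Together with \eqref{eq:lower} and Lemma~\ref{lem:window}, this gives $\ac(X)=1$.

Let $\G$ consist of the translates of nonempty subsets of the sets $E_n$. The set $E_{n+1}$ contains a translate of $E_n$, and two translates at distance $p_n$ if $n+1$ is a square. This gives (G1). For $F\in\G$ we have $\kappa_F(p_n)=|F|$ for all large $n$, so Lemma~\ref{lem:compare} gives (G2). Hence $X$ is not tame.
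\end{example}

\begin{example}[Tameness without nullness]
On $\{0,1\}^2$, let
\begin{align*}
\sigma(a,b)&=(0,0)\,(a,b)\,(b,b)\,(0,1)\,(1,0)\,(1,1),\\
\tau(a,b)&=(0,0)\,(a,0)\,(0,0)\,(0,1)\,(1,0)\,(1,1),
\end{align*}
and let $(\sigma_n)$ be the sequence $\sigma\tau\,\sigma\sigma\tau\,\sigma\sigma\sigma\tau\cdots$. If $\sigma_n=\tau$, the four words $W_n(a,b)$ agree outside a single position. Consider the system of pairs $(x,\xi)\in X\times\varprojlim\Z/6^n\Z$ such that, for every $n$, the sequence $x$ is a concatenation of words $W_n(a,b)$ starting at the positions congruent to $-\xi$ modulo $6^n$. Here $\xi$ determines all but at most one coordinate of $x$, and determines all of them unless it lies in one particular orbit. By Lemma~\ref{lem:countable} this system is tame, and so is its factor $X$.

On second coordinates, $\sigma$ acts as $\psi(b)=0bb101$. The system $X_\psi$ is infinite and has $\lambda_s=2$, so it is not null. The first coordinates of $\sigma(v)$ contain the second coordinates of $v$ along an arithmetic progression. The first coordinates of both $\sigma(v)$ and $\tau(v)$ also contain the first coordinates of $v$ along an arithmetic progression. Hence every word $\psi^j(0)$ appears along an arithmetic progression in the first coordinates of a point of $X$, and $X$ is not null.
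\end{example}

\begin{example}[Primitivity is needed]
Let $\varphi(1)=101$ and $\varphi(0)=000$. The letter $1$ has density zero in every point of $X_\varphi$, so $\ac(X_\varphi)=0$. In $\varphi^n(1)$ it occupies the positions whose ternary digits all lie in $\{0,2\}$. For a finite set $J$ of positive integers, the number $\sum_{j\in J}2\cdot9^j+2\cdot9^k$ has this property exactly when $k\notin J$. So $\{2\cdot9^k\mid k\geq1\}$ is an infinite independence set for $([0],[1])$, and $X_\varphi$ is not tame.
\end{example}

\end{document}
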